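\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\SG}{\Sigma_\Gamma}
\newcommand{\TG}{\mathrm{T}_\Gamma}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{From snapshots to ordinals: a direct proof of $\SG=\TG$ for simulational $\Gamma$-machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bournez, Finkel and Girardot \cite{bfg} studied infinite time Turing machines whose limit rule is given by an operator $\Gamma$ on $n$ symbols. Their main theorem says that, if $\Gamma$ is suitable, simulational and looping stable, then the accidentally writable ordinals and the accidentally clockable ordinals have the same supremum. We give a short and direct proof under the same hypotheses. Given a snapshot of a computation, one depth-first search, in which the earlier snapshots play the part of ordinals, produces a code for an ordinal greater than the stage at which that snapshot first appears. The equality $\lambda_\Gamma=\gamma_\Gamma$ follows from the same search.
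\end{abstract}

\section{Introduction}

An infinite time Turing machine (ITTM), as defined by Hamkins and Lewis \cite{hl}, is a Turing machine that keeps running through the ordinals: at a limit stage each cell takes the $\limsup$ of its earlier values. Such a machine can single out an ordinal by writing a code for it, or by running for that long. Hamkins and Lewis asked whether every halting time has a writable code, and Welch \cite{welch} showed that it does.

Bournez, Finkel and Girardot \cite{bfg} extended Welch's theorem to a large class of limit rules $\Gamma$. Let $\SG$ be the supremum of the ordinals whose codes appear on a tape of some $\Gamma$-machine started on the blank input. Let $\TG$ be the supremum of the stages at which such a computation produces a tape content for the first time. Their main result \cite[Theorem 4.14]{bfg} is that $\SG=\TG$ whenever $\Gamma$ is suitable, simulational and looping stable. This is the theorem we reprove.

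\subsection{Earlier proofs and the place of this one among them}

Welch's argument studies the stage at which a single cell stabilizes. Another approach to the classical case is the theory machine of Friedman and Welch \cite{fw}, of which \cite[Section 2]{welch26} gives a recent account. Both depend on the particular form of the classical limit rule.

For general $\Gamma$, the only proof we know of is that of \cite{bfg}, which comes from Girardot's thesis. It argues by contradiction. After comparing the suprema of several classes of ordinals, it builds a machine that decides truth in $L_{\SG}$ and deduces $L_{\zeta}\prec L_{\SG}$, where $\zeta$ is the supremum of the eventually writable ordinals. It then sets up notations and quasi-notations for $L_{\zeta^2}$, evaluates formulas on them by a triple recursion, and finds that no real is constructed between $L_\zeta$ and $L_{\zeta^2}$. A final reflection argument makes the universal machine loop too early.

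None of these steps is needed below. We replace them by a search for a branch through a Shoenfield tree \cite{shoenfield}. The tool is known: backtracking governed by inferior limits is how Koepke and Miller \cite{km} test well-foundedness on register machines, and Schlicht and Seyfferth \cite{ss} search Shoenfield trees with ordinal Turing machines, whose tapes can hold arbitrary ordinals. Our contribution is to see that snapshots can stand in for those ordinals, and that the resulting search proves the theorem.

We keep four ideas from \cite{bfg}, and prove what we need of each: cycling through the alphabet to recover the classical rule (their Proposition 4.6), simulating one machine inside another (3.34), using a snapshot to signal the end of a search (4.21), and bounding the wait for a new snapshot (3.44).

\subsection{Results and organization}

Section~\ref{sec:idea} describes the argument informally and Section~\ref{sec:def} gives the definitions. Section~\ref{sec:prog} shows how to program $\Gamma$-machines, up to depth-first search. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. Its central step, Proposition~\ref{prop:code}, is a uniform version of the difficult inequality.

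\section{Counting with snapshots}\label{sec:idea}

The difficult inequality is $\TG\leqslant\SG$. A snapshot $s$ appears for the first time at stage $\alpha$, and we have to write a code for an ordinal above $\alpha$. A machine that holds $s$ can replay the computation up to $s$. It can thus go through the set $W$ of earlier snapshots, know when it has finished, and tell which of two came first. So it has a well-order at its disposal, and looping stability implies that $\alpha$ is at most exponential in its order type. The trouble is that $W$ consists of reals, whereas a code must order the integers.

Suitability provides a test for codes. It says that the snapshot at a limit stage $\nu$ can be read from the theory of $L_\nu$. We therefore look for a linear order $x$ of $\om$ whose exponential is long enough to rank a model of $V=L$ from which $s$ can be read. This is a $\Sigma^1_1$ condition on $x$. To make sure that $x$ is a well-order, we also look for an embedding of $x$ into $W$. The finite attempts to do both form a tree that the machine can search.

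\section{General definitions}\label{sec:def}

\subsection{Words and machines}

Fix $n\geqslant 2$. A \emph{real} is an element of ${}^\om n$. Finite tuples and $\om$-sequences of reals and integers are coded as reals in a fixed recursive way. A real $x$ \emph{codes} the relation $i<_x j\iff x[\langle i,j\rangle]=1$. If this is a well-order of $\om$, then $x$ also codes its order type.

A \emph{word} is a sequence of ordinal length, and a \emph{limit word} is one of limit length. We write $uv$ for concatenation and $u^\rho$ for $u$ repeated $\rho$ times. The \emph{contraction} of a word is obtained by replacing each maximal constant interval by a single letter. Repeating letters in place does not change the contraction.

\begin{definition}[$\Gamma$-machines, \cite{welchdeg,bfg}]
An \emph{operator} $\Gamma$ assigns a real to every limit word of reals. A \emph{$\Gamma$-machine} is a Turing machine over the alphabet $n$ with input, work and output tapes, whose joint content we view as one real. Successor steps are as usual. At a limit stage the head is on the first cell, the state is $q_{\lim}$, and the tapes contain $\Gamma(H)$, where the \emph{history} $H$ is the word of their earlier contents. A \emph{snapshot} consists of the state, the head position and the tape contents.
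\end{definition}

\begin{definition}[Writing and clocking, \cite{hl,bfg}]
Consider the computations of $\Gamma$-machines on the blank input $0^\om$. An ordinal is \emph{accidentally writable} if a code for it appears on a tape in one of them. An ordinal $\alpha$ is \emph{accidentally clockable} if, in one of them, a tape holds at stage $\alpha$ a real that no tape held before. The suprema of these two classes are $\SG$ and $\TG$. The suprema of the ordinals coded by outputs of halting computations, and of the halting times, are $\lambda_\Gamma$ and $\gamma_\Gamma$.
\end{definition}

\subsection{Conditions on operators}

\begin{definition}[\cite{bfg}]
Let $H,H'$ range over limit words of reals and $\rho$ over limit ordinals. An operator $\Gamma$ is \emph{simulational} if it is
\begin{itemize}[label={--},itemsep=0pt]
\item \emph{stable}: $\Gamma(x^\rho)=x$ for every real $x$;
\item \emph{cell-by-cell}: there is a function $g$ such that $\Gamma(H)[i]=g(H|_i)$ for all $H$ and $i$, where $H|_i$ is the word of values of cell $i$;
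\item \emph{asymptotic}: $\Gamma(H)=\Gamma(H')$ whenever $H'$ is a final segment of $H$;
\item \emph{contraction-proof}: $\Gamma(H)=\Gamma(H')$ whenever $H$ and $H'$ have the same contraction.
\end{itemize}
It is \emph{looping stable} if $\Gamma(H^\rho)=\Gamma(H^\om)$ for all $H$ and $\rho$. It is \emph{suitable} if there is a first-order formula $\varphi$ such that, when a machine $m$ on input $y$ reaches a limit stage $\nu$, cell $i$ holds $k$ if and only if $L_\nu[y]\models\varphi(i,m,y,k)$.
\end{definition}

From now on $\Gamma$ is suitable, simulational and looping stable. We note three immediate consequences. First, $\Gamma(H^\rho)=\Gamma(H^\om)$ also holds when $H$ has a last letter $x$: replace $H$ by $Hx^\om$, which changes neither contraction. Second, $g$ is itself stable, asymptotic, contraction-proof and looping stable, as one sees from words in which all cells agree. Third, if $S(\nu)$ is the snapshot at stage $\nu$ of a computation that does not halt, then
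\begin{equation}\label{eq:shift}
S(\mu)=S(\nu)\quad\Longrightarrow\quad S(\mu+\xi)=S(\nu+\xi)\ \text{ for all }\xi .
\end{equation}
This follows by induction on $\xi$, using asymptoticity at limits.

\subsection{Classical facts}

Besides the L\"owenheim--Skolem theorem and the Mostowski collapse, we use the following.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{f:sigma} There is a sentence $\sigma$ whose transitive set models are exactly the $L_\nu$ with $\nu>\om$ a limit \cite[\S3]{kanamori}. We take $\sigma$ to include extensionality.
\item\label{f:tree} For every $\Sigma^1_1$ set $A\subseteq{}^\om n\times{}^\om2$ there is a recursive tree $R$ such that $(s,x)\in A$ if and only if some $z\in{}^\om\om$ has $(s\res d,x\res d,z\res d)\in R$ for all $d$ \cite[\S13]{kanamori}.
\item\label{f:wo} A classical ITTM can decide whether a real codes a well-order, and can \emph{count through} a coded well-order, erasing its elements one at a time in increasing order \cite[Theorem 2.2 and its proof]{hl}.
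\end{enumerate}

\section{Programming $\Gamma$-machines}\label{sec:prog}

\subsection{Bits and copies}

\begin{prop}\label{prop:bit}
A cell of a $\Gamma$-machine can be used as a \emph{bit} obeying the $\liminf$ rule: at a limit stage the bit is $1$ if and only if it was $1$ on a final segment of the earlier stages.
\end{prop}

\begin{proof}
Let $c=g\big((0\,1\cdots(n-1))^\om\big)$ and let $w$ be the word $c\,(c+1)\cdots(c+n-1)$, with addition modulo $n$. By asymptoticity and looping stability, $g(w^\rho)=c$ for every limit $\rho$. Represent $0$ by $c$ and $1$ by $c+1$. Initialize the cell to $c$, and afterwards change it only by successive increments modulo $n$.

We check the rule by induction on limit stages. If the cell is eventually constant, it keeps its value by asymptoticity and stability. Otherwise the contraction of its history since initialization has limit length. In this contraction each letter $a$ is followed by $a+1$, and the letters at limit positions are $c$ by the induction hypothesis. So the contraction is $w^\rho$ for a limit $\rho$, and the cell receives $c$.
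\end{proof}

Divide the work tape into finitely many tracks. One consists of \emph{raw} cells, used without any encoding. The others consist of bits, initialized during the first $\om$ steps. On its bits the machine is a classical ITTM with $0$ and $1$ exchanged, and it can reach any raw, input or output cell from its address in finitely many steps. We may therefore describe machines in the usual way, by programs with nested transfinite loops. (Each loop has a bit that is $1$ while it runs. At a limit stage, a new round begins in the innermost loop whose bit is $1$.)

Split the raw cells recursively into infinitely many infinite sets. Each can hold the tapes of a \emph{copy} of a $\Gamma$-machine. The program of the copy, and a nonempty unary record of its state and head position, are kept in bits. To \emph{start} a copy is to write a program and an initial snapshot there, which takes $\om$ steps. To \emph{advance} it is to carry out one instruction, which takes finitely many steps. Each advance erases the record before writing the new one. A blank record is read as state $q_{\lim}$ with the head on the first cell.

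\begin{prop}\label{prop:copy}
Suppose that a copy was started as machine $m$ on input $y$, and has since been advanced $\nu$ times and not restarted. Then it holds the snapshot of $m$ on input $y$ at stage $\nu$, however long the pauses between advances were.
\end{prop}

\begin{proof}
We use induction on the stage of the host machine, and only limit stages need attention. If the copy was left alone on a final segment, it is unchanged by asymptoticity and stability. Otherwise $\nu$ is a limit and the record is blank, as it should be. Since the start, the history of each raw cell of the copy has been that of the corresponding cell of $m$ below $\nu$, with letters repeated in place. As $g$ is asymptotic and contraction-proof, the two cells receive the same value.
\end{proof}

In particular, a program can call any $\Gamma$-machine as a subroutine.

\subsection{Depth-first search}

Let $P$ be a $\Gamma$-machine with a distinguished state, other than its initial, limit and halting states. We say that $P$ \emph{lists} $v$ when it enters this state with $v$ on its output tape. The \emph{children} of a real $u$ are the reals that $P$ lists on input $u$. A \emph{branch} from $u_0$ is an infinite sequence $u_0,u_1,\dots$ in which each $u_{d+1}$ is a child of $u_d$.

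\begin{prop}\label{prop:search}
Let $U$ be a set of reals such that, on every input in $U$, the machine $P$ halts and lists only elements of $U$. There is a $\Gamma$-machine that halts on every $u_0\in U$, outputs a branch from $u_0$ if there is one, and reports failure otherwise.
\end{prop}

\begin{proof}
We use copies $P_0,P_1,\dots$ of $P$ and bits $b_0,b_1,\dots$, initially $0$. The value $b_d=1$ means that $P_d$ is waiting for $P_{d+1}$. Start $P_0$ on $u_0$ and repeat the following round.
\begin{enumerate}[itemsep=0pt]
\item Find the least $d$ with $b_d=0$. If there is none, output $(u_0,u_1,\dots)$ and halt.
\item Advance $P_d$.
\item If $P_d$ now lists a real, store it as $u_{d+1}$, start $P_{d+1}$ on it and set $b_d=1$.
\item If $P_d$ has now halted, set $b_{d-1}=0$ if $d>0$, and halt with failure if $d=0$.
\end{enumerate}
By the $\liminf$ rule, whenever $b_d=1$ this bit has been $1$ ever since some execution of step 3. In the meantime $P_d$ has not been advanced, $P_{d+1}$ has not been restarted and $u_{d+1}$ has not changed. So Proposition~\ref{prop:copy} always applies to the copy in step 2. Also, $b_d\geqslant b_{d+1}$ for all $d$ at all times, as this is preserved by each step and at limits. So $u_d$ does not change while $b_d=1$, and any sequence output in step 1 is a branch.

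Suppose that the machine never halts. We show by induction on $d$ that $b_d$ is $1$ from some round on. Once $b_0,\dots,b_{d-1}$ are permanently $1$, the copy $P_d$ is never restarted, and every round that begins with $b_d=0$ advances it. As $P$ halts on $u_d$, these rounds form a set, and after all of them $b_d$ stays $1$. Taking a supremum over $d$, we reach a round in which all the bits are $1$. Then the machine halts, a contradiction.

Finally, suppose that it reports failure, so that $P_0$ has run to completion on $u_0$. If $P_d$ runs to completion on $u$ and $v$ is a child of $u$, then $P_{d+1}$ has completed a run on $v$ in an earlier round, since $P_d$ could not otherwise have resumed after listing $v$. A branch from $u_0$ would thus give an infinite decreasing sequence of rounds. So there is none.
\end{proof}

\section{From snapshots to ordinals}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.14]{bfg}}]\label{thm:main}
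For every suitable, simulational and looping stable operator $\Gamma$ on $n$ symbols, $\SG=\TG$.
\end{theorem}

For the next three propositions, fix a $\Gamma$-machine $m$ that does not halt on the blank input. Write $S(\nu)$ for its snapshot at stage $\nu$, and call these the \emph{snapshots of $m$}. For such a snapshot $s$, let $\alpha_s$ be the first stage at which it occurs. Stages of the form $\alpha_s$ are called \emph{new}. The set
\[
W_s=\{S(\nu):\nu<\alpha_s\}
\]
is well-ordered by first occurrence, that is, by $w\lhd w'\iff\alpha_w<\alpha_{w'}$. Its order type $\theta_s$ is that of the new stages below $\alpha_s$. Put
\[
F(\theta)=\om^{\om\cdot(\theta+1)}.
\]
We first show that $W_s$ is not much shorter than $\alpha_s$. The argument is a version of \cite[Proposition 3.44]{bfg}.

\begin{prop}\label{prop:bound}
For every snapshot $s$ of $m$, $\alpha_s<F(\theta_s)$.
\end{prop}

\begin{proof}
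We claim that if $\om^{\xi+\om}\leqslant\alpha_s$, then one of the stages $\delta_k=\om^{\xi+k}$, $k<\om$, is new. This suffices: if $F(\theta_s)\leqslant\alpha_s$, then taking $\xi=\om\cdot\iota$ for each $\iota\leqslant\theta_s$ gives an increasing $(\theta_s+1)$-sequence of new stages below $\alpha_s$, which is impossible.

Suppose that no $\delta_k$ is new, and let $\mu_k<\delta_k$ be the first occurrence of $S(\delta_k)$. The $\mu_k$ cannot decrease forever, so fix $k$ with $\mu_k\leqslant\mu_{k+1}$, and write $\delta=\delta_k$ and $\mu=\mu_{k+1}$. As $\delta$ is a power of $\om$, we have $\mu_k+\delta=\delta$. By \eqref{eq:shift}, the computation on $[\mu_k,\delta\cdot\om)$ therefore consists of the block $[\mu_k,\delta)$ repeated $\om$ times. The stage $\mu$ lies in this interval and is new, so it lies in the first block: $\mu=\mu_k+\varepsilon<\delta$. Let $\pi=\delta+\varepsilon$. Then $\mu+\pi=\delta+\varepsilon$ and $\mu+\pi\cdot\om=\delta_{k+1}$. By \eqref{eq:shift} and the definition of $\mu$,
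\[
S(\mu+\pi)=S(\mu)=S(\mu+\pi\cdot\om).
\]
It follows by induction that $S(\mu+\pi\cdot\rho)=S(\mu)$ for all $\rho$. The successor case is \eqref{eq:shift}. For limit $\rho$, the history ends in $H^\rho$, where $H$ is the history on $[\mu,\mu+\pi)$, so asymptoticity and looping stability give $S(\mu+\pi\cdot\rho)=S(\mu+\pi\cdot\om)$. By \eqref{eq:shift} again, no stage from $\mu+\pi$ on is new. But $\alpha_s>\mu+\pi$ is new.
\end{proof}

The function $F$ can be applied to codes. Let $x$ code a linear order of $\om$. Add a greatest element to get an order $X$, and order $X\times\om$ lexicographically. Then order the finite non-increasing sequences from $X\times\om$ lexicographically, with each sequence below its proper extensions. The result has a code $x^*$ that is recursive in $x$, uniformly. By Cantor normal form, if $x$ codes an ordinal $\beta$, then $x^*$ codes $F(\beta)$.

\begin{prop}\label{prop:test}
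There is a $\Sigma^1_1$ set $A\subseteq{}^\om n\times{}^\om2$ such that, for every snapshot $s$ of $m$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $(s,x)\in A$, then $x$ codes a linear order of $\om$, and if this is a well-order of type $\beta$, then $\alpha_s<F(\beta)+\om$;
\item if $\alpha_s\geqslant\om^{\om^2}$, then $(s,x)\in A$ for some code $x$ of $\theta_s$.
\end{enumerate}
\end{prop}

\begin{proof}
The integers, the program $m$ and the blank input have definitions that work in every $L_\nu$ with $\nu>\om$ a limit. Substituting them into $\varphi$ gives a recursive family of sentences $\varphi_{i,k}$ such that, for these $\nu$, cell $i$ holds $k$ in $S(\nu)$ if and only if $L_\nu\models\varphi_{i,k}$.

Say that a model $M$ of $\sigma$ \emph{predicts} $s$ if there is a snapshot $t$, in state $q_{\lim}$ with the head on the first cell, such that $M\models\varphi_{i,k}$ whenever cell $i$ holds $k$ in $t$, and the program $m$ leads from $t$ to $s$ in finitely many steps. This depends only on the theory of $M$. For limit $\nu>\om$,
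\begin{equation}\label{eq:predict}
L_\nu\text{ predicts }s\iff s=S(\nu+j)\text{ for some }j<\om .
\end{equation}
Let $(s,x)\in A$ if $x$ codes a linear order of $\om$ and there are $E\subseteq\om\times\om$ and $r:\om\to\om$ such that
\[
(\om,E)\text{ is a model of $\sigma$ that predicts }s,\qquad\text{and}\qquad i\mathrel{E}j\ \Rightarrow\ r(i)<_{x^*}r(j)\ \text{ for all }i,j.
\]
This asserts the existence of $E$, $r$, $t$ and a satisfaction relation for $(\om,E)$, subject to arithmetical conditions. So $A$ is $\Sigma^1_1$.

(a) If $x$ codes $\beta$, then $r$ shows that $E$ is well-founded. By \ref{f:sigma}, $(\om,E)$ is isomorphic to some $L_\nu$ with $\nu>\om$ a limit. Restricting $r$ to the ordinals of this model gives $\nu\leqslant F(\beta)$, and \eqref{eq:predict} gives $\alpha_s<\nu+\om$.

(b) Write $\alpha_s=\nu+j$ with $\nu$ a limit and $j<\om$, so that $L_\nu$ predicts $s$. A countable elementary submodel of $L_\nu$ collapses to a countable $L_{\nu'}$ that also predicts $s$. By \eqref{eq:predict}, $\alpha_s<\nu'+\om$, so $\nu$ and $\theta_s$ are countable. By Proposition~\ref{prop:bound}, $\om^{\om^2}\leqslant\nu<F(\theta_s)$. Hence $\theta_s$ is infinite and has a code $x$. Take $(\om,E)$ isomorphic to $L_\nu$. Its rank function takes values below $\nu<F(\theta_s)$, and so provides $r$.
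\end{proof}

\begin{prop}\label{prop:code}
There is a $\Gamma$-machine that, given any snapshot $s$ of $m$, halts and outputs a code for an ordinal greater than $\alpha_s$.
\end{prop}

\begin{proof}
Let $R$ be the tree given by \ref{f:tree} for the set $A$. A \emph{node} is a tuple $(s,x,z,w)$, where $s$ is a snapshot of $m$ and $x\in2^d$, $z\in\om^d$, $w\in W_s^d$ are sequences of the same finite length $d$, such that
\begin{itemize}[label={--},itemsep=0pt]
\item $(s\res d,x,z)\in R$;
\item $w[i]\lhd w[j]$ whenever $i,j,\langle i,j\rangle<d$ and $x[\langle i,j\rangle]=1$.
\end{itemize}
Given a node, let $P$ run a copy of $m$ until $s$ appears, and then halt. At each snapshot $v$ before that, $P$ goes through all $(a,k)\in2\times\om$ and lists $(s,xa,zk,wv)$ if it is a node. It can test this because $R$ is recursive, and because two elements of $W_s$ can be compared by running a second copy of $m$ until one of them appears. Thus $P$ halts on every node, and the children of a node are exactly the nodes that extend it by one term.

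On input $s$, use Proposition~\ref{prop:search} to search for a branch from the node $(s,\emptyset,\emptyset,\emptyset)$. Such a branch amounts to a real $x$, a witness $z$ for $(s,x)\in A$, and an order-preserving map from $(\om,<_x)$ into $(W_s,\lhd)$.

If the search returns a branch, then $x$ codes an ordinal $\beta$, because $W_s$ is well-ordered. Compute from $x$ a code for $F(\beta)+\om$ and output it. This ordinal exceeds $\alpha_s$ by Proposition~\ref{prop:test}(a).

If the search fails, output a recursive code for $\om^{\om^2}$. This ordinal exceeds $\alpha_s$, since otherwise Proposition~\ref{prop:test}(b) would give $(s,x)\in A$ with $(\om,<_x)$ isomorphic to $(W_s,\lhd)$, and hence a branch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Turning the halting state of a machine into an ordinary state only prolongs its computation. So we may assume that the machines $m$ below do not halt. We use the following observation twice.
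\begin{quote}
$(*)$ If a $\Gamma$-machine $N$ halts on every snapshot of $m$, then all the resulting outputs appear in a computation on the blank input.
\end{quote}
Indeed, start a copy of $m$ and repeat forever: call $N$ on the snapshot of the copy, write the result on the output tape, and advance the copy.

\smallskip
\emph{$\TG\leqslant\SG$.} If $m$ witnesses that $\alpha$ is accidentally clockable, then $\alpha$ is a new stage of $m$. By Proposition~\ref{prop:code} and $(*)$, some ordinal greater than $\alpha$ is accidentally writable.

\smallskip
\emph{$\SG\leqslant\TG$.} We diagonalize. Suppose that a code for $\beta$ appears on a certain tape of $m$. Given a snapshot, let $N$ read the content $x$ of that tape, and halt if $x$ does not code a well-order. Otherwise $N$ goes through a recursive enumeration $(e_j,i_j,l_j)_{j<\om}$ of all triples made of a program, an integer and one of the three tapes. For each $j$ it starts a copy of $e_j$ on the blank input and counts through the $<_x$-predecessors of $i_j$, using \ref{f:wo}. For each predecessor it advances the copy once, unless the copy has halted. It then writes in cell $j$ of its output a symbol different from the one in cell $j$ of tape $l_j$ of the copy. After treating every $j$, it halts.

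When $x$ codes $\beta$, the output $y$ differs from every tape content that occurs before stage $\beta$ in any computation on the blank input. By $(*)$, $y$ does appear in such a computation. The first stage at which it does so is accidentally clockable and at least $\beta$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.31]{bfg}}]
Under the same hypotheses, $\lambda_\Gamma=\gamma_\Gamma$.
\end{cor}

\begin{proof}
Writing a code for $\beta$ and then counting through it takes at least $\beta$ steps, so $\lambda_\Gamma\leqslant\gamma_\Gamma$. Conversely, take a machine that halts on the blank input and prolong it to a machine $m$ as above. The stage at which $m$ first enters the former halting state is new. Running $m$ to that stage and applying Proposition~\ref{prop:code} to its snapshot is a halting computation, and it outputs a code for a larger ordinal.
\end{proof}

\section{Conclusion}

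Each hypothesis has a definite role in this proof. The simulational conditions let a machine run and pause copies of other machines. Looping stability provides the bits of Proposition~\ref{prop:bit} and the bound of Proposition~\ref{prop:bound}; by \cite[Theorem 5.1]{bfg}, it cannot be dropped. Suitability is used only in Proposition~\ref{prop:test}, to obtain a $\Sigma^1_1$ test for long enough codes. Since satisfaction in a countable model is $\Sigma^1_1$ whatever the formula, the complexity of the limit rule plays no part.

\end{document}
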